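\documentclass[aps,prd,twocolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Hall conductivity of interacting relativistic plasma at arbitrary rotation velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating relativistic plasma is placed in a static uniform electric field orthogonal to the rotation axis. The Hall current is calculated with the interactions between all species, the centrifugal force, and all orders in the rotation velocity taken into account. For a charged plasma in local equilibrium it is found in closed form for any equation of state and any profile of angular velocity. For a scale invariant plasma rotating rigidly in a cylinder of radius $R$, the Hall conductivity on the axis is $\frac{3n^2}{4w\Omega}[1-(1-\Omega^2R^2)^2]$ at any coupling, where $n$ and $w$ are the densities of charge and enthalpy. The current of this plasma obeys a Chern--Simons law in fields of arbitrary strength. For a neutral plasma the Boltzmann equation with the full collision operator is solved to second order in the mean free path. In the scale invariant case this gives the sharp bound $\sigma_H\ge\Omega\sigma^2/\chi$, where $\sigma$ is the ordinary conductivity and $\chi$ is the charge susceptibility.
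\end{abstract}

\maketitle

\section{Introduction}
\label{SectIntro}

Relativistic matter rotates inside neutron stars and in the fireballs produced by non-central collisions of heavy ions, where the rotation is seen in the polarization of hyperons \cite{STAR}. Currents along the rotation axis have been studied since the work of Vilenkin \cite{Vilenkin}. Much less is known about the currents that an electric field drives in the plane of rotation.

Zubkov \cite{Zubkov} predicted that a field ${\bf E}$ orthogonal to the angular velocity ${\bm\Omega}=\Omega\,{\bf e}_z$ produces the Hall current
\begin{equation}
{\bf j}=\sigma_Z\,{\bf E}\times{\bf e}_z,\qquad
\sigma_Z=\frac{1}{2\Omega}\sum_f\frac{\rho_f}{\mu_f}\,Q_f^2 .
\label{Z}
\end{equation}
Here $Q_f$, $\rho_f$ and $\mu_f$ are the charge, density and chemical potential of species $f$. In that work rotation is represented by an effective magnetic field $-2\mu_f{\bm\Omega}$, the chemical potentials in the laboratory frame are prescribed, and each species drifts with its own velocity. That Eq.~(\ref{Z}) survives the interactions between different species was put forward as a hypothesis. The formula diverges as $\Omega\to0$.

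The other calculations known to us use the Boltzmann equation with a relaxation time ansatz for the collisions \cite{Dayi,Dwibedi,Padhan,Rath}. The closest one is Ref.~\cite{Padhan}. It keeps the Coriolis force, drops the centrifugal force and the spatial gradients of the perturbation, and gives
\begin{equation}
\sigma_H=\sigma\,\frac{2\Omega\tau}{1+4\Omega^2\tau^2}
\label{RTA}
\end{equation}
for a field that is static in the rotating frame. A recent treatment of a cylinder of finite radius is restricted to transport along the axis and to first order in $\Omega r$ \cite{Kumar}. Relations valid at any coupling have been derived for the drag of a heavy particle in a rotating medium \cite{FangPu}, but they do not determine the conductivity.

In a true magnetic field, momentum conservation fixes the Hall conductivity at any coupling \cite{HK}. A rotating plasma is harder to treat because it is inhomogeneous. We use two ideas from nonrelativistic fluid mechanics. The first is that perturbations with angular harmonic $m=1$ can often be integrated, because a rigid translation is one of the solutions \cite{SR}. A related problem, a nonrelativistic gas rotating in a horizontal cylinder under gravity, was treated by Gans \cite{Gans}. The second is that a planar fluid with uniform potential vorticity is described by a Chern--Simons term \cite{Stone,Tong}.

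In the present paper we calculate the Hall current in the setting of Ref.~\cite{Zubkov}, that is, for a uniform field static in the laboratory frame. No hypothesis about the drift velocities is made. The main result is Eq.~(\ref{main}). It gives the Hall conductivity of a plasma in local equilibrium for any interaction strength, any number of species and any profile $\Omega(r)$, to all orders in $\Omega r$. For a scale invariant plasma it reduces to the elementary expression (\ref{conf}), which is proportional to $\Omega$ for slow rotation and to $1/\Omega$ for fast rotation. In this case we also obtain a Hall law, Eq.~(\ref{CS}), that is not restricted to weak or static fields. These results show that Eq.~(\ref{Z}) does not hold for an interacting plasma. When the plasma is neutral, Eq.~(\ref{main}) vanishes, and the leading term is Eq.~(\ref{neutral}), derived for a general collision operator. At the end we discuss a fireball that is not held by walls.

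\section{Rotating plasma in local equilibrium}
\label{SecSetup}

We set $\hbar=c=1$ and use the metric $(+,-,-,-)$. As in Ref.~\cite{Zubkov}, the electromagnetic field is an external probe, and the fields created by the plasma itself are neglected. Until Sec.~\ref{SecFireball} nothing depends on $z$.

In Secs.~\ref{SecSetup}--\ref{SecConf} we work at the leading order of the gradient expansion. The relaxation length $\ell$ is then small compared with the scales on which the flow varies, and $\ell\ll\Omega R^2$, so that diffusion across the system takes many periods of rotation. A normal plasma in this limit is a perfect fluid \cite{LL},
\begin{equation}
T^{\mu\nu}=w\,u^\mu u^\nu-Pg^{\mu\nu},\qquad j^\mu=n\,u^\mu ,
\end{equation}
where $u^\mu=\gamma(1,{\bf v})$ and
\begin{equation}
n=\sum_fQ_f\rho_f,\qquad w=\epsilon+P=Ts+\sum_f\mu_f\rho_f .
\end{equation}
Here $\rho_f$ are the conserved densities and $s$ is the entropy density, all taken in the local rest frame. The equations of motion are
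\begin{equation}
\partial_\mu(\rho_fu^\mu)=0,\qquad \partial_\mu T^{\mu\nu}=F^{\nu\lambda}j_\lambda .
\label{eom}
\end{equation}
The interactions enter through the equation of state $P(T,\mu_f)$, which is left arbitrary.

The component of the second equation along $u^\mu$ is equivalent to $\partial_\mu(su^\mu)=0$. A complete set of equations for a stationary flow is therefore
\begin{gather}
\nabla\cdot(\gamma\rho_f{\bf v})=0,\qquad \nabla\cdot(\gamma s{\bf v})=0,\label{cont}\\
\partial_k\Pi^{ik}=NE^i,\qquad \Pi^{ik}=w\gamma^2v^iv^k+P\delta^{ik},\label{mom}
\end{gather}
where $N=\gamma n$ is the charge density in the laboratory frame.

We will need one thermodynamic fact. If $s$ and all $\rho_f$ change by the same small fraction $\nu$, then $d\epsilon=Tds+\sum_f\mu_fd\rho_f$ gives
\begin{equation}
d\epsilon=w\nu,\qquad dP=c_s^2w\nu,\qquad dw=(1+c_s^2)w\nu .
\label{thermo}
\end{equation}
The speed of sound $c_s>0$ is defined at fixed ratios of these densities.

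Without the field the plasma fills the cylinder $r\le R$ and moves along circles with speed $v=\Omega(r)r<1$. The function $\Omega(r)$ is smooth and positive on $[0,R]$. The densities are smooth and differ from their values on the axis by $O(r^2)$. The only further condition is the radial balance
\begin{equation}
rP'=W,\qquad W\equiv w\gamma^2v^2 ,
\label{bal}
\end{equation}
where a prime denotes $d/dr$. Global equilibrium is the special case
\begin{equation}
\Omega={\rm const},\qquad T=\gamma T_0,\qquad \mu_f=\gamma\mu_{f0} .
\label{rigid}
\end{equation}
The subscript $0$ marks values on the axis.

Now let ${\bf E}=E\,{\bf e}_x$. Since the medium is inhomogeneous, we define the conductivities through the induced current averaged over the disc of radius $r$. A stationary current has no divergence, so this average is $\bar{\bf j}=(\pi r^2)^{-1}\oint{\bf x}\,\delta j_r\,dl$. Only the first angular harmonic contributes to it. If
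\begin{equation}
\delta j_r=E\,[\sigma_\parallel(r)\cos\theta-\sigma_H(r)\sin\theta],
\label{def}
\end{equation}
then
\begin{equation}
\bar{\bf j}(r)=\sigma_\parallel(r)\,{\bf E}+\sigma_H(r)\,{\bf E}\times{\bf e}_z .
\end{equation}
At $r=0$ this is the current density on the axis. The continuity equation gives $\delta j_\theta$ once $\delta j_r$ is known, so the two functions determine the whole current distribution.

\section{Stationary flow in the presence of external electric field}
\label{SecFlow}

In this section we solve Eqs.~(\ref{cont}) and (\ref{mom}) to first order in $E$. The field excites only the first angular harmonic. The part of the perturbation that it drives can be written as
\begin{equation}
\delta v_r=-\Omega\Delta\sin\theta,\qquad
\delta Y=(\hat Y-\Delta\,Y')\cos\theta ,
\label{ansatz}
\end{equation}
where $Y$ is $v_\theta$ or any function of $v_\theta$, $s$ and $\rho_f$. Since $\Omega>0$, there is no loss of generality: these relations define $\Delta(r)$ and $\hat Y(r)$. The streamline of radius $r$ is shifted by $\Delta(r)$ along the field, and $\hat Y$ measures the variation of $Y$ along the shifted streamline. The hat obeys the chain rule, because $\delta$ and the prime do.

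For $Y=\gamma\rho_f$ or $Y=\gamma s$, Eq.~(\ref{cont}) becomes $\partial_r(rY\delta v_r)+\partial_\theta\,\delta(Yv_\theta)=0$. With Eq.~(\ref{ansatz}) this is
\begin{equation}
\widehat{Yv}=-Yv\,\Delta' .
\label{cont1}
\end{equation}
Let us introduce
\begin{equation}
a=\frac{\widehat{\gamma v}}{\gamma v}=\frac{\gamma^2\hat v}{v},\qquad \nu=-\Delta'-a .
\label{anu}
\end{equation}
Then Eq.~(\ref{cont1}) says that $\hat\rho_f=\nu\rho_f$ and $\hat s=\nu s$. All densities change by the same fraction, so Eq.~(\ref{thermo}) applies. Using $W=w(\gamma v)^2$ we get
\begin{equation}
\hat P=c_s^2w\nu,\qquad \hat W+W\Delta'=W(c_s^2\nu+a).
\label{PW}
\end{equation}

With the help of Eq.~(\ref{bal}), the perturbation of the momentum flux is
\begin{eqnarray}
\delta\Pi^{rr}&=&(\hat P-W\Delta/r)\cos\theta,\nonumber\\
\delta\Pi^{r\theta}&=&-(W\Delta/r)\sin\theta,\nonumber\\
\delta\Pi^{\theta\theta}&=&\delta\Pi^{rr}+(\hat W-\Delta W')\cos\theta .
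\end{eqnarray}
We substitute it into the polar components of Eq.~(\ref{mom}),
\begin{gather}
r\partial_r\Pi^{rr}+\partial_\theta\Pi^{r\theta}+\Pi^{rr}-\Pi^{\theta\theta}=rNE\cos\theta,\nonumber\\
r\partial_r\Pi^{r\theta}+2\Pi^{r\theta}+\partial_\theta\Pi^{\theta\theta}=-rNE\sin\theta .\nonumber
\end{gather}
All terms containing $\Delta$ without a derivative cancel, as translation invariance requires. What remains is
\begin{eqnarray}
r\hat P'-(\hat W+W\Delta')&=&rNE,\label{rad}\\
\hat P+(\hat W+W\Delta')&=&rNE.\label{azi}
\end{eqnarray}

The sum of these equations is $(r\hat P)'=2rNE$. Its only solution that is bounded on the axis is
\begin{equation}
\hat P=Er\bar N,\qquad \bar N(r)=\frac{2}{r^2}\int_0^rN(r_1)\,r_1dr_1 .
\label{Phat}
\end{equation}
In other words, the pressure on each streamline balances the electric force on the enclosed charge. By Eq.~(\ref{PW}) and $1+\gamma^2v^2=\gamma^2$, Eq.~(\ref{azi}) reads
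\begin{equation}
w\gamma^2(c_s^2\nu+v^2a)=rNE .
\label{bern}
\end{equation}
Therefore
\begin{equation}
\nu=\frac{Er\bar N}{c_s^2w},\qquad
a=\frac{Er}{wv^2}\Big(\frac{N}{\gamma^2}-\bar N\Big).
\label{sol}
\end{equation}
The bracket is $O(r^2)$, so $a$ is regular on the axis. Finally, $\Delta'=-\nu-a$, and the impenetrable wall requires $\Delta(R)=0$.

Every step above can be reversed, so we have constructed a solution and shown that it is unique. The other half of the first harmonic, with sine and cosine interchanged, obeys the same equations with $E=0$ and hence vanishes.

The induced radial current is $\delta j_r=N\delta v_r$. Comparing with Eq.~(\ref{def}) we find $\sigma_\parallel=0$ and $\sigma_H=N\Omega\Delta/E$, that is,
\begin{equation}
\sigma_H(r)=N\Omega\int_r^R\frac{r_1dr_1}{w}
\left[\frac{\bar N}{c_s^2}+\frac{N/\gamma^2-\bar N}{v^2}\right].
\label{main}
\end{equation}
The prefactor is evaluated at $r$ and the integrand at $r_1$.

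This is our main result. The averaged current is orthogonal to the field and involves no dissipation. The species enter only through the net charge density, the enthalpy and the speed of sound. No expansion in the coupling has been made, so a nonperturbative equation of state may be substituted directly. Since $\sigma_H(R)=0$, the Hall current of the interior is closed by a return current in the outer region.

For slow rotation in the state (\ref{rigid}) with $n_0\ne0$, we have $n\simeq n_0(1+\kappa v^2/2)$, where $\kappa=(T\partial_T+\sum_f\mu_f\partial_{\mu_f})\ln|n|$. Then $N/\gamma^2-\bar N\simeq n_0(\kappa-3)v^2/4$, and
\begin{equation}
\sigma_H(r)\simeq\frac{n_0^2\,\Omega}{2w_0}\Big(\frac1{c_s^2}+\frac{\kappa-3}{4}\Big)(R^2-r^2).
\label{slow}
\end{equation}
The conductivity is linear in $\Omega$, in contrast to Eq.~(\ref{Z}).

\section{Electric current in the scale invariant plasma}
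\label{SecConf}

Let the equation of state obey $P(\lambda T,\lambda\mu_f)=\lambda^4P(T,\mu_f)$. This is true in a conformal theory at any coupling. It holds approximately in hot QED and QCD, to the extent that the masses and the running of the coupling can be ignored. In the state (\ref{rigid}) we have
\begin{equation}
c_s^2=\tfrac13,\qquad w=w_0\gamma^4,\qquad N=n_0\gamma^4,\qquad \bar N=n_0\gamma^2 .
\end{equation}
The second term in Eq.~(\ref{main}) vanishes identically, and the integrand is $3n_0r_1(1-\Omega^2r_1^2)/w_0$. We obtain
\begin{equation}
\sigma_H(r)=\frac{3n_0^2}{4w_0\Omega}
\left[1-\Big(\frac{1-\Omega^2R^2}{1-\Omega^2r^2}\Big)^2\right].
\label{conf}
\end{equation}

As the wall approaches the light cylinder, $\Omega R\to1$, the return current is squeezed into a thin layer. At every fixed $r$ the induced current then tends to the uniform value
\begin{equation}
\delta{\bf j}=\frac{3n_0^2}{4w_0}\,\frac{{\bf E}\times{\bm\Omega}}{\Omega^2}.
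\label{uniform}
\end{equation}
The limit $\ell\to0$ is understood to be taken first. On the axis, $96\%$ of this value is reached already at $\Omega R=0.9$.

For this plasma it is possible to go beyond linear response. Suppose that it starts in the state (\ref{rigid}) with $n_0\neq0$. Let it then be exposed to any electromagnetic field that is independent of $z$, with ${\bf E}$ in the $xy$ plane and ${\bf B}=B\,{\bf e}_z$. The field may be strong, inhomogeneous and time dependent. We assume only that the flow remains smooth and independent of $z$.

Initially $s$ and all $\rho_f$ are proportional to $\gamma^3$, so their ratios are uniform. These ratios are conserved along the flow and thus remain uniform. Equation~(\ref{thermo}) then gives $dP=n\,dh$ with $h=w/n$, and the Euler equation takes the form
\begin{equation}
u^\mu(\partial_\mu\pi_\nu-\partial_\nu\pi_\mu)=0,\qquad \pi_\mu=hu_\mu+A_\mu .
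\label{euler}
\end{equation}
Let the indices run over $t,x,y$, with $\epsilon^{012}=1$, and define $Z^\mu=-\epsilon^{\mu\nu\lambda}\partial_\nu\pi_\lambda$. Equation~(\ref{euler}) states that $Z^\mu$ is parallel to $u^\mu$, so $Z^\mu=\zeta j^\mu$ for some function $\zeta$. Both $Z^\mu$ and $j^\mu$ are conserved, and hence $u^\mu\partial_\mu\zeta=0$. This is the known conservation of relativistic potential vorticity \cite{Katz}.

In the initial state $h=h_0\gamma$, and
\begin{equation}
Z^0=\frac1r\,(h_0\gamma^2\Omega r^2)'=2h_0\Omega\gamma^4,\qquad j^0=n_0\gamma^4 .
\end{equation}
The Lorentz factors cancel in the ratio. Thus $\zeta=2h_0\Omega/n_0$ is uniform at all radii, and it keeps this value at all later times. The cancellation requires $n\propto h^3$, which is the scale invariant relation in three space dimensions. Writing out $j^\mu=Z^\mu/\zeta$, we arrive at
\begin{eqnarray}
{\bf j}&=&\sigma_*\,[{\bf E}-\nabla(h\gamma)-\partial_t(h\gamma{\bf v})]\times{\bf e}_z,\nonumber\\
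j^0&=&\sigma_*\,[B+(\nabla\times h\gamma{\bf v})_z],\qquad
\sigma_*=\frac{n_0^2}{2w_0\Omega}.\label{CS}
\end{eqnarray}
The current is a Chern--Simons current with the constant coefficient $\sigma_*$, plus identically conserved magnetization and polarization currents. In a stationary state, the current per unit length in $z$ between two streamlines equals $\sigma_*$ times the difference of $A_0+h\gamma$, whatever the strength of the field.

Equation~(\ref{CS}) provides an independent check of Eq.~(\ref{conf}). From Eq.~(\ref{bern}) we have $\widehat{h\gamma}=h\gamma(c_s^2\nu+v^2a)=Er$. For $\Omega R\to1$ we also have $\Delta\,(h\gamma)'=\frac32Er$. Hence $\delta(h\gamma)=-\frac12Ex$, and Eq.~(\ref{CS}) gives $\delta{\bf j}=\frac32\sigma_*{\bf E}\times{\bf e}_z$, in agreement with Eq.~(\ref{uniform}).

We can now compare with Eq.~(\ref{Z}), evaluated on the axis. If all $\mu_f\rho_f$ are positive, the Cauchy--Schwarz inequality gives $n^2\le\big(\sum_fQ_f^2\rho_f/\mu_f\big)\sum_f\mu_f\rho_f$. Therefore
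\begin{equation}
\sigma_*\le\Big(1-\frac{Ts}{w}\Big)\sigma_Z ,
\end{equation}
and $\sigma_*=\sigma_Z$ only if $T=0$ and $\mu_f\propto Q_f$. For a single species at $T=0$, the quantity $Qh\gamma$ is the chemical potential in the laboratory frame. In this case Eq.~(\ref{Z}) follows from Eq.~(\ref{CS}) if that potential is held fixed. In the actual solution it responds to the field, which produces the factor $3/2$ and the dependence on $R$.

For hot quark matter the difference is large. Take weakly coupled gluons and massless $u,d$ quarks with a common chemical potential $\mu\ll T$. Then $\rho_f=\mu T^2$ and $w=74\pi^2T^4/45$, so that
\begin{equation}
\frac{\sigma_*}{\sigma_Z}=\frac{9}{74\pi^2}\,\frac{\mu^2}{T^2}.
\end{equation}
For massless $u,d,s$ quarks with a common chemical potential, $n=0$. The term of order $1/\Omega$ is then absent at any coupling, although $\sigma_Z>0$. The hypothesis behind Eq.~(\ref{Z}) thus fails once collisions maintain local equilibrium. The species move together, and the inertia of the whole medium, gluons included, opposes the field.

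\section{Electric current in the neutral plasma}
\label{SecNeutral}

If $n\equiv0$, Eq.~(\ref{main}) vanishes and we have to go to higher order in the mean free path. We do so for the state (\ref{rigid}), using kinetic theory for unpolarized particles of constant mass.

We consider plasmas in which a symmetry separates the response to the field from the energy and momentum, leaving the electric charge as the only relevant conserved quantity. One example is a plasma with a single conserved charge at $\mu=0$, where the symmetry is charge conjugation. Another is the plasma of gluons and degenerate $u,d,s$ quarks with a common chemical potential, where it is flavor symmetry.

The equilibrium distribution $f^0$ of each species depends on $\beta\cdot p$, where $\beta^\mu=(1,{\bf v})/T_0$. This is a Killing vector, so $\beta\cdot p$ is constant along free trajectories. We write $f=f^0+f^0(1\pm f^0)\phi$ and suppress the species index. In the laboratory frame the linearized Boltzmann equation is
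\begin{equation}
p\cdot\partial\phi+\varepsilon\,{\cal C}\phi=qS,\qquad
S=\frac{E}{T_0}\,(p^x+\Omega y\,p^0).
\label{boltz}
\end{equation}
Here $q$ is the charge of the particle and $S=\beta_\mu F^{\mu\nu}p_\nu$. The energy $\varepsilon$ and momentum ${\bf k}$ refer to the local rest frame:
\begin{equation}
p^0=\gamma(\varepsilon+vk_\theta),\quad p^r=k_r,\quad p^\theta=\gamma(k_\theta+v\varepsilon).
\label{boost}
\end{equation}
In these variables $S=(E/T)(\gamma k_r\cos\theta-k_\theta\sin\theta)$.

The collision operator ${\cal C}$ is taken at the local temperature. It is rotationally invariant, and it is symmetric and nonnegative with respect to
\begin{equation}
\langle\phi,\psi\rangle=\frac1T\sum_{\rm species}\int\frac{d^3k}{(2\pi)^3}\,f^0(1\pm f^0)\,\phi\,\psi .
\end{equation}
In the sector excited by the field its only zero mode is $q$, and we assume that it can be inverted on the complement of this mode. Otherwise ${\cal C}$ is arbitrary.

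Let $X_i=qk_i/\varepsilon$, so that the current in the local rest frame is $T\langle X_i,\phi\rangle$. By rotational invariance ${\cal C}^{-1}X_i=b\,k_i$, with $b=b(\varepsilon/T,T)$ for each species. The susceptibility, conductivity and current relaxation time of the plasma at rest are defined by
\begin{equation}
\chi=\langle q,q\rangle,\quad \sigma=\langle X_r,bk_r\rangle,\quad
\sigma\tau=\langle bk_r,bk_r\rangle .
\label{moments}
\end{equation}
The diffusion constant is $D=\sigma/\chi$.

We solve Eq.~(\ref{boltz}) by the Hilbert expansion $\phi=\phi_0+\phi_1+\phi_2+\dots$ in powers of ${\cal C}^{-1}$ \cite{Cercignani}. It describes the interior of the plasma, outside a layer of thickness $\sim\sqrt{D/\Omega}$ at the wall. At zeroth order $\phi_0=q\alpha_0$, and solvability of the next order requires $\Omega\,\partial_\theta\alpha_0=0$. The first harmonic of $\alpha_0$ therefore vanishes.

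At first order,
\begin{equation}
\phi_1=q\alpha+bS,\qquad
{\bf j}_1=\gamma\chi T\alpha\,{\bf v}+\gamma\sigma{\bf E},
\end{equation}
where ${\bf j}_1$ is the current in the laboratory frame. It gives $\sigma_\parallel=\gamma\sigma$ and no Hall term. The function $\alpha$ is fixed by the next solvability condition, which is $\nabla\cdot{\bf j}_1=0$:
\begin{equation}
\alpha=-\frac{(\gamma\sigma)'}{\gamma\chi T\Omega}\,E\sin\theta .
\label{alpha}
\end{equation}
The gradient $(\gamma\sigma)'$ is of order $\Omega^2$, but here it is divided by $\Omega$. This is why centrifugal effects cannot be dropped even at first order in $\Omega$.

At second order $\varepsilon\,{\cal C}\phi_2=-p\cdot\partial\phi_1$. Because ${\cal C}$ is symmetric, the radial current is
\begin{equation}
j_{2r}=-T\langle bk_r,\varepsilon^{-1}p\cdot\partial\phi_1\rangle .
\label{j2}
\end{equation}
Since $\varepsilon/T$ is constant along free trajectories, we have
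\begin{equation}
p\cdot\partial\phi_1=q\,p\cdot\partial\alpha+\frac{E\Omega}{T_0}\,b\,p^0p^y+S\,k_rT'\,\partial_Tb .
\end{equation}
Only terms that are odd in $k_r$ and even in $k_\theta$ contribute to Eq.~(\ref{j2}). The first term gives $qk_r\partial_r\alpha$. In the second, by Eq.~(\ref{boost}), $p^0p^y$ may be replaced by $\gamma\varepsilon k_r\sin\theta$. The third is even in ${\bf k}$ and drops out. Thus
\begin{equation}
j_{2r}=-\sigma T\,\partial_r\alpha-\gamma^2\Omega\,\sigma\tau E\sin\theta .
\end{equation}
Together with Eqs.~(\ref{alpha}) and (\ref{def}), this yields
\begin{equation}
\sigma_H(r)=\gamma^2\Omega\,\sigma\tau-\frac{\gamma\sigma}{\Omega}
\left[\frac{(\gamma\sigma)'}{\gamma^2\chi}\right]' .
\label{neutral}
\end{equation}
The coefficients are taken at $T=\gamma T_0$ and $\mu=\gamma\mu_0$, and no expansion in $\Omega r$ has been made. On the axis,
\begin{equation}
\sigma_H(0)=\Omega\sigma\Big[\tau-\Big(1+\frac{d\ln\sigma}{d\ln T}\Big)D\Big],
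\label{axis}
\end{equation}
where the derivative is taken at fixed $\mu/T$.

The term with $\tau$ reflects the coupling of dissipative currents to vorticity, which is familiar from second order hydrodynamics \cite{YM,DNMR}. If the field rotates together with the plasma, its time derivative doubles this term on the axis, and one recovers the slope $2\Omega\sigma\tau$ of Eq.~(\ref{RTA}). The term with $D$ comes from the charge that accumulates in the inhomogeneous medium. For a field static in the laboratory frame, it is of the same order as the first term.

Finally, let the particles be massless and the collision operator scale invariant. Then $\sigma=\gamma\sigma_0$, $\chi=\gamma^2\chi_0$ and $\tau=\tau_0/\gamma$, and Eq.~(\ref{neutral}) becomes
\begin{equation}
\sigma_H(r)=\gamma^2\Omega\,\sigma_0\,(\tau_0-2D_0).
\label{neutralconf}
\end{equation}
The Hall angle $\sigma_H/\sigma_\parallel=\Omega(\tau_0-2D_0)$ is the same at all radii.

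Although the two terms compete, the sign of the result is fixed. For massless particles $\langle X_r,X_r\rangle=\chi/3$. The Cauchy--Schwarz inequality applied to Eq.~(\ref{moments}) gives $\sigma^2\le(\chi/3)\,\sigma\tau$, that is, $\tau\ge3D$. Therefore
\begin{equation}
\frac{\Omega\sigma_0^2}{\chi_0}\le\frac{\Omega\sigma_0\tau_0}{3}\le\sigma_H(0)<\Omega\sigma_0\tau_0 .
\label{bound}
\end{equation}
The lower bounds are attained exactly when $X_r$ is an eigenfunction of ${\cal C}$. This happens for a relaxation time that is independent of momentum and species, so they cannot be improved.

\section{Fireball without walls}
\label{SecFireball}

In Sec.~\ref{SecFlow} the electric force was balanced by the wall. An isolated fireball accelerates instead. Its total Hall current follows from the hidden momentum of a spinning charged body, which is known \cite{SJ,SDZ}. We include the short derivation because it bears on the application proposed in Ref.~\cite{Zubkov}. Neither local equilibrium nor quasiparticles are needed.

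Let a finite axisymmetric body be stationary in the absence of the field. Denote its mass by $M$, its charge by ${\cal Q}$, and its angular momentum and magnetic moment along $z$ by $J$ and ${\cal M}$. The unperturbed conservation laws give
\begin{equation}
\int y\,j^x=-{\cal M},\quad \int y\,T^{0x}=-\frac J2,\quad \int T^{ik}=0 .
\end{equation}
We assume that, to first order in $E$, the body is stationary in a frame with acceleration $g$ along $x$. This means that $j^\mu$ and $T^{\mu\nu}$ are invariant under the boost $(1+gx)\partial_t+gt\,\partial_x$. At $t=0$ and to first order, it follows that
\begin{gather}
\partial_tj^0=gj^x,\qquad \partial_tT^{00}=2gT^{0x},\nonumber\\
\partial_tT^{0x}=g(T^{00}+T^{xx}).
\end{gather}

The integral of the last relation is the total force ${\cal Q}E$, so $g={\cal Q}E/M$. The first two turn the conservation of charge and energy into $\partial_ij^i=-gj^x$ and $\partial_iT^{0i}=Ej^x-2gT^{0x}$. Multiplying by $y$ and integrating, we find
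\begin{equation}
\int j^y=-g{\cal M},\qquad \int T^{0y}=E{\cal M}-gJ .
\end{equation}
The field exerts no force along $y$, so the transverse momentum in the laboratory frame must remain zero. The body therefore has the velocity $V_y=(gJ-E{\cal M})/M$, which adds ${\cal Q}V_y$ to the current. The total Hall current is
\begin{equation}
\int{\bf j}_H\,d^3x=\frac{\cal Q}{M}\Big(2{\cal M}-\frac{{\cal Q}J}{M}\Big)\,{\bf E}\times{\bf e}_z .
\label{fireball}
\end{equation}
It is zero for a neutral fireball. For a normal fluid ${\cal M}$ and $J$ vanish linearly with $\Omega$, so there is no enhancement by $1/\Omega$.

\section{Conclusions}

We have calculated the Hall current of a rotating relativistic plasma with the interactions between all of its constituents included. For a charged plasma in local equilibrium, Eq.~(\ref{main}) is the exact linear response for any equation of state and any rotation profile. It replaces Eq.~(\ref{Z}), which rested on the hypothesis that different species drift independently.

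A Hall current proportional to $1/\Omega$ does exist, but it requires a net charge and a boundary that moves at relativistic speed. In the scale invariant case its coefficient is $3n_0^2/4w_0$. Behind this value lies the uniform potential vorticity of the rigidly rotating plasma, which gives the nonlinear law (\ref{CS}). In a neutral plasma the effect first appears at second order in the mean free path. It is then given by Eq.~(\ref{neutral}), and in the scale invariant case it is bounded from below by quantities that can be computed without rotation.

The results of Secs.~\ref{SecFlow}--\ref{SecNeutral} are the leading nonvanishing terms of the expansion in the mean free path, whose convergence we have not studied. We have not calculated the dissipative corrections for a charged plasma, or examined the stability of differentially rotating backgrounds. Spin polarization, anomalous currents, the end caps of the cylinder and the fields created by the plasma have been left out.

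For heavy ion collisions, these results remove the basis for expecting a charge asymmetry enhanced by $1/\Omega$ in slowly rotating, nearly neutral matter. Real fireballs expand, and the fields acting on them are transient, so a quantitative prediction requires a dynamical calculation. Equations~(\ref{conf}), (\ref{CS}) and (\ref{neutralconf}) provide analytic tests for such a calculation.

\end{document}
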